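\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\def\C{\mathbb C}\def\R{\mathbb R}\def\Q{\mathbb Q}\def\Z{\mathbb Z}
\def\g{\mathfrak g}\def\s{\mathfrak s}\def\K{\mathcal K}\def\LL{\mathcal L}
\def\tr{\operatorname{tr}}\def\End{\operatorname{End}}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]

\begin{document}
\title{Exponential integrals and Abelian integrals with separated variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We treat three questions about Abelian integrals on the curves $f(x)+g(y)=t$. (a) For arbitrary polynomials $f,g$ and an arbitrary cycle, we determine when the integral is a polynomial in $t$. (b) For real ovals and $\gcd(\deg f,\deg g)\le2$, we prove that vanishing is equivalent to a composition condition. (c) We solve the tangential center problem at a Morse point, by a linear criterion for all $f,g$, and by an explicit list of forms when the critical points are real or $\gcd(\deg f,\deg g)\le2$.
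\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
Let $f,g$ be complex polynomials of degrees $n,m\ge2$, let $H=f(x)+g(y)$, and let
\[
I(t)=\int_{\gamma(t)}\omega ,
\]
where $\omega$ is a polynomial one-form and $\gamma(t)\in H_1(\{H=t\},\Z)$ is a continuous family of cycles. We obtain the following results.
\begin{description}
\item[(a)] For all $f,g,\gamma$, Theorem \ref{cycles} gives explicit linear equations on $\omega$ which hold exactly when $I$ is a polynomial. Identical vanishing is then decided by a residue computation.
\item[(b)] If $\gamma(t)$ is a family of real ovals and $\gcd(n,m)\le2$, then $I\equiv0$ exactly when $\omega$ is, up to a relatively exact form, a sum of two pull-backs by maps $(r(x),y)$ and $(x,s(y))$ which make the ovals contractible (Theorem \ref{ovals}). This fails for $\gcd(n,m)=3$.
\item[(c)] If $\gamma(t)$ vanishes at a Morse point, Theorem \ref{morse} finds all $\omega$ with $I\equiv0$, for all $f,g$. Theorem \ref{list} lists these forms geometrically in two cases: when $\gcd(n,m)\le2$, and, in arbitrary degrees, when $f,g$ belong to a class containing all real polynomials with real critical points.
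\end{description}

For $g=y^2$, questions {\bf(a)} and {\bf(b)} were answered by Gavrilov and Pakovich \cite{GP}, who reduced them to zero-dimensional Abelian integrals. Their composition theorem for hyperelliptic ovals is the case $g=y^2$ of Theorem \ref{ovals}.

Question {\bf(c)} is the tangential center problem for the foliation $dH+\varepsilon\omega=0$. Ilyashenko \cite{Il} solved it for generic Hamiltonians, and Christopher and Marde\v si\'c \cite{CM} for hyperelliptic ones. Low degrees and the present state of the general problem are discussed in \cite{ABCR}. The closest work is that of L\'opez Garcia and Valencia \cite{LV}, which continues \cite{L}. With the help of a computer, they treat $f(x)+g(y)$ under three simultaneous assumptions: the critical points are real, $\gcd(n,m)\le2$, and $nm\le2500$. They predict that the third is unnecessary. At Morse points, Theorem \ref{list} removes it together with either one of the other two. For pairs $f,g$ outside that theorem we have the linear criterion but no geometric list, and Section \ref{ex} shows that the list would have to be longer.

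Our method is to pass by the Laplace transform to products of the integrals $\int e^{-\lambda f}\phi\,dx$ and $\int e^{-\lambda g}\psi\,dy$. This passage, and the differential systems involved, are classical \cite{Ph,S,NY}. Their Galois groups and $\ell$-adic analogues were computed under genericity assumptions on the critical values by Katz \cite{K2}; see also \cite{KS}. Our main tool, Theorem \ref{galois}, needs no such assumption: the Lie algebra of the Galois group is constant in the natural basis and contains multiplication by $H$. It is motivated by the normality of the connected monodromy group in the Mumford--Tate group \cite{An}, but the proof uses no Hodge theory. Like \cite{GP}, we also rely on a theorem of Pakovich and Muzychuk \cite{PM}.

\section{Exponential integrals and their Galois group}
\subsection{The differential system}
Let $J_f$ be the space of polynomials in $x$ of degree at most $n-2$. Division with remainder defines two operators on $J_f$:
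\[
f\phi=Q_\phi f'+A\phi,\qquad D\phi=Q_\phi' .
\]
Fix a branch $w$ of $f^{1/n}$ at infinity. For $0<k<n$, let $F_k$ be the polynomial part of $w^k$, and put $\phi_k=F_k'/k$. Since $F_k=w^k+O(1/x)$,
\begin{equation}\label{faber}
fF_k'=\tfrac knF_kf'+AF_k',\qquad D\phi_k=\tfrac kn\phi_k .
\end{equation}
The operator $A$ is symmetric for the pairing $\eta(\phi,\chi)=\sum\operatorname{Res}\phi\chi\,dx/f'$, the sum being over finite poles. A residue at infinity gives $\eta(\phi_k,\phi_l)=\delta_{k+l,n}/n$, so the $\eta$-adjoint of $D$ is $1-D$.

Define $J_g$, its basis $\psi_l$, and $A,D,\eta$ on it in the same way. Put
\[
E=J_f\oplus J_g,\qquad J=J_f\otimes J_g\subset\C[x,y].
\]
An operator $X_f\oplus X_g$ on $E$ acts on $J$ as $X_f\otimes1+1\otimes X_g$. Thus $\phi_k\psi_l$ is an eigenvector of $D$ with eigenvalue $\alpha_{kl}=k/n+l/m$. An operator $X$ has \emph{degree} $\beta$ if $[D,X]=\beta X$. We write $A=\sum A_\beta$ with $A_\beta$ of degree $\beta$.

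A subspace $V$ of $E$ or $J$ is \emph{invariant} if $A$ and $D$ preserve it. Then $V(\lambda)=\C(\lambda)\otimes V$ is a differential module with
\[
\nabla=\frac d{d\lambda}-A-\frac D\lambda .
\]
A \emph{solution} is a $\C(\lambda)$-linear map $h$ from $V(\lambda)$ to functions or formal series such that $h(\nabla\xi)=h(\xi)'$. Integration by parts shows that $\phi\mapsto\int e^{-\lambda f}\phi\,dx$ is a solution on $J_f$ whenever the integrand decays at the ends of the contour.

We use two bases of solutions. Put $\zeta_n=e^{2\pi i/n}$, and let $\ell_j$ run from a fixed point to infinity along the ray $w\in\zeta_n^j\lambda^{-1/n}\R_+$. The contour $\sum_j\zeta_n^{-jk}\ell_j$ gives a solution
\begin{equation}\label{zero}
h_k=\Gamma(k/n)\,\lambda^{-k/n}\bigl(\phi_k^*+O(\lambda)\bigr),\qquad\lambda\to0,
\end{equation}
where $\phi_k^*$ is the dual basis. Indeed, $h_k$ is an eigenvector of the monodromy, the exponents $k/n$ are distinct modulo $\Z$, and the constant is found by rescaling $x$.

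At a critical point $p$, write $f=f(p)+u^\mu$ in a local coordinate $u$. For $0<k<\mu$, let $\epsilon_{p,k}(\phi)$ be the coefficient of $u^{k-1}du$ in $\phi\,dx$. These functionals form a basis of $J_f^*$, and
\[
\epsilon_{p,k}A=f(p)\epsilon_{p,k},\qquad \eta=\sum_{p,k}\mu^{-1}\epsilon_{p,k}\otimes\epsilon_{p,\mu-k}.
\]
Replacing $w,n$ by $u,\mu$ in the contour above and integrating term by term, we get formal solutions
\begin{equation}\label{inf}
h_{p,k}=\Gamma(k/\mu)\,\lambda^{-k/\mu}e^{-\lambda f(p)}\bigl(\epsilon_{p,k}+O(1/\lambda)\bigr).
\end{equation}
In any nonsingular direction, their Borel sums are the integrals over the same combinations of steepest descent paths from $p$; see \cite{Ph}.

\subsection{A lemma on Lie algebras}
\begin{lemma}\label{hodge}
Let $\Delta$ be a self-adjoint operator on a finite-dimensional Hermitian space, with spectrum in $(0,1)$. Let $\g$ be a complex Lie algebra of operators stable under $X\mapsto X^\dagger=e^{-\pi i\Delta}X^*e^{\pi i\Delta}$. Then $[\Delta,\g]\subset\g$ and $\g^*=\g$.
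\end{lemma}
\begin{proof}
Here degrees refer to $\Delta$; they lie in $(-1,1)$. Since $X^{\dagger\dagger}=e^{-2\pi i\Delta}Xe^{2\pi i\Delta}$, we have $\g=\g_0\oplus\bigoplus_{0<\beta<1}\g_\beta$, where $\g_0=\g_0^*$ commutes with $\Delta$, and each $X\in\g_\beta$ is a sum $X_++X_-$ of operators of degrees $\beta$ and $\beta-1$. For such $X$,
\[
X_+^*-X_-^*=e^{-\pi i\beta}X^\dagger\in\g .
\]
Choose a maximal commutative real space $\mathfrak h$ of self-adjoint elements of $\g_0$. Each $\g_\beta$ is spanned by common eigenvectors of $\operatorname{ad}\mathfrak h$. Both assertions follow once we show that $X_+=0$ or $X_-=0$ for such an eigenvector $X$.

The products $X_\pm X_\mp^*$ and $X_\mp^*X_\pm$ have degree $\pm1$, so they vanish. Hence
\[
Z=[X,X_+^*-X_-^*]=Z_+-Z_-,\qquad Z_\pm=[X_\pm,X_\pm^*],
\]
and
\[
\tr Z_+Z_-=-\|X_+X_-\|^2-\|X_-X_+\|^2\le0 .
\]
The operator $Z$ is a self-adjoint element of $\g_0$ commuting with $\mathfrak h$, so $Z\in\mathfrak h$. Thus $[Z,X_\pm]=\rho X_\pm$ with one real $\rho$, and $\rho\|X_\pm\|^2=\tr ZZ_\pm$. It follows that
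\[
\rho\|X_+\|^2\ge\|Z_+\|^2,\qquad\rho\|X_-\|^2\le-\|Z_-\|^2 .
\]
A nonzero nilpotent operator does not commute with its adjoint. So $X_+\ne0$ forces $\rho>0$, and $X_-\ne0$ forces $\rho<0$.
\end{proof}

\subsection{The Lie algebra of the Galois group}
We recall two facts from differential Galois theory. Let $\mathcal G$ consist of the endomorphisms of $E(\lambda)$ which, acting as derivations, preserve all submodules of all finite direct sums of tensor products of $E(\lambda)$ and its dual. Let $Y$ be a matrix whose rows form a basis of analytic or formal solutions, and let $\g_Y$ be the Lie algebra of the Galois group in this basis. The first fact is that $\mathcal G$ and $Y^{-1}\g_YY$ have the same span over the Picard--Vessiot field \cite[Section 4]{K1}.

The second is Ramis' theorem \cite[Chapter 8]{PS}. Since the only finite singular point is the regular singular point $0$, the Galois group is the Zariski closure of the group generated by the formal monodromy, the exponential torus and the Stokes matrices at infinity.

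\begin{theorem}\label{galois}
We have $\mathcal G=\C(\lambda)\otimes\g$ for a Lie algebra $\g\subset\End J_f\oplus\End J_g$. In particular, $\g$ preserves every submodule of $E(\lambda)$ and of $J(\lambda)$. Moreover:
\begin{enumerate}
\item $A\in\g$ and $[D,\g]\subset\g$, so that every $A_\beta$ lies in $\g$;
\item $\g^*=\g$ for a Hermitian product in which the $\phi_k,\psi_l$ are orthogonal;
\item for each $a$ prime to $nm$, the algebra $\g$ is normalized by a semilinear bijection $S_a$ of $E$ taking $\C\phi_k$ to $\C\phi_{ak}$ and $\C\psi_l$ to $\C\psi_{al}$, the indices being read modulo $n$ and $m$.
\end{enumerate}
\end{theorem}
\begin{proof}
The solutions \eqref{zero} and \eqref{inf}, taken for both $f$ and $g$, form matrices
\[
Y_0=\lambda^{-\Delta_0}\Phi_0(\lambda),\qquad Y_\infty=\lambda^{-\Delta_\infty}e^{-\lambda C}\Phi_\infty(1/\lambda).
\]
Here $\Phi_0,\Phi_\infty$ are invertible power series, and $\Delta_0=D$, $\Delta_\infty$, $C$, $\Phi_0(0)$ are diagonal. The spectra of $\Delta_0,\Delta_\infty$ lie in $(0,1)$, and $A=\Phi_\infty(0)^{-1}C\Phi_\infty(0)$. Let $(Y,\Delta)$ denote either $(Y_0,\Delta_0)$ or $(Y_\infty,\Delta_\infty)$.

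\emph{Rationality.} Contours with rational coefficients give $\Q$-structures on the spaces of analytic and formal solutions. Every Borel summation respects them, so the Stokes matrices are rational. The formal monodromy permutes the paths issuing from each critical point. The exponential torus acts by characters on the rational subspaces belonging to the critical values. By Ramis' theorem the Galois group is defined over $\Q$. An automorphism of $\C$ permutes the contours defining the rows of $Y$, by multiplying their indices by a unit. Applied to the entries of $\g_Y$, it therefore has the same effect as this permutation. In particular $\overline{\g_Y}=\Pi\g_Y\Pi$, where $\Pi$ interchanges rows with complex conjugate contours.

\emph{Duality.} Since $A$ is $\eta$-symmetric and $D$ has adjoint $1-D$, the pairing $\lambda\eta$ identifies the pull-back of $E(\lambda)$ under $\lambda\mapsto-\lambda$ with the dual module, up to an integer power of $\lambda$. Hence $\mathcal G(-\lambda)=\eta^{-1}\mathcal G(\lambda)^T\eta$. For the same reason
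\[
B=\lambda\,Y(\lambda)\,\eta^{-1}\,Y(e^{\pi i}\lambda)^T
\]
is constant. Together these give $\g_Y^T=B^{-1}\g_YB$.

Being constant, $B$ can be read off from the leading terms of \eqref{zero} or \eqref{inf}. A row with exponent $\alpha$ pairs nontrivially only with the conjugate row, and the value is
\[
-\mu\,\Gamma(\alpha)\Gamma(1-\alpha)\,e^{\pi i\alpha},
\]
where $\mu$ is $n$ or $m$ in the case of $Y_0$. Thus $B\Pi=-Te^{\pi i\Delta}$ with $T$ diagonal and positive, and $\g_Y^*=(B\Pi)^{-1}\g_YB\Pi$. After rescaling the rows by $T^{-1/2}$, Lemma \ref{hodge} applies. So $\Delta$ normalizes $\g_Y$, and $\g_Y$ is self-adjoint for a diagonal Hermitian product. In particular, the trace form is nondegenerate on $\g_Y$.

\emph{Constancy.} The matrix $C$ is tangent to the exponential torus, so $C\in\g_{Y_\infty}$. Consequently the factors $\lambda^{-\Delta}$ and $e^{-\lambda C}$ do not change the span of $Y^{-1}\g_YY$. Thus $\mathcal G$ is spanned by $\Phi_0^{-1}\g_{Y_0}\Phi_0$ at $0$, and by $\Phi_\infty^{-1}\g_{Y_\infty}\Phi_\infty$ at infinity. The projector onto $\mathcal G$, orthogonal for the trace form, is a rational function of $\lambda$. We have just seen that it has no pole at $0$ or $\infty$. It has no other pole since $Y_0$ is invertible for $\lambda\neq0$. So it is constant, and $\mathcal G=\C(\lambda)\otimes\g$.

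Evaluation at infinity gives $A\in\g$. Evaluation at $0$ shows that $\g$ is conjugate to $\g_{Y_0}$ by a diagonal matrix, which gives the remaining assertions.
\end{proof}

\subsection{Description of the irreducible invariant subspaces}
The algebra $\g+\C D$ is self-adjoint. It therefore acts completely reducibly on $E$ and $J$, and it is the sum of its center and the semisimple algebra $\s=[\g,\g]$. By Theorem \ref{galois}, the subspaces it preserves are exactly the invariant subspaces.

We call the minimal invariant subspaces of $J_f$ or $J_g$ \emph{blocks}. A block of $J_f$ is spanned by some of the $\phi_k$, and these $k$ are its \emph{indices}. It is irreducible under $\s$, and on it $A$ and $D$ differ by scalars from their components in $\s$. The maps $S_a$ permute the blocks.

Let $f=P\circ W$ with $d=\deg P\ge2$; we call $P$ a \emph{left factor}, allowing $d=n$. The map $\phi\mapsto\phi(W)W'$ embeds $J_P$ in $J_f$ and commutes with $A$ and $D$. Its image is spanned by the $\phi_k$ with $k$ divisible by $n/d$, and $W'$ is proportional to $\phi_{n/d}$. The block containing $W'$ is the \emph{principal block} of $P$.

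The remainder of $P$ modulo $P'$ is constant exactly when $P$ is a \emph{power} $a(z-b)^d+c$. Otherwise we denote its degree by $\nu(P)$, so that $1\le\nu(P)\le d-2$.

\begin{lemma}\label{blocks}
\begin{enumerate}
\item For every block $V$, some $S_aV$ is principal.
\item The principal block of a power is a line. Any other principal block has indices on both sides of $n/2$.
\item If $\nu(P)=d-2$, the indices of the principal block $V$ of $P$ are symmetric about $n/2$, and $\s$ acts on $V$ as $\mathfrak{sl}(V)$ or $\mathfrak{sp}(V)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Let $x_j(t)$ be the root of $f=t$ at which $w=\zeta_n^jt^{1/n}$, and consider the zero-cycles $\delta_k=\sum_j\zeta_n^{-jk}x_j(t)$. We use the following result of \cite{PM}, reproduced in \cite[Sections 3.1, 3.2]{GP}. There is a partition of $\Z/n$ into sets $\Psi_d\ni n/d$, where $d$ is $1$ or the degree of a left factor, such that every monodromy invariant space of zero-cycles defined over $\Q$ is spanned by the $\delta_k$ with $k$ in a union of sets $\Psi_d$.

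Let $\Sigma$ be the set of indices of all $S_aV$. Regard the $F_k$ as functions of $t=f(x)$. For $k\in\Sigma$, equation \eqref{faber} becomes
\[
t\frac{dF_k}{dt}-\frac knF_k=\sum_{l\in\Sigma}a_{kl}\frac{dF_l}{dt}.
\]
The Puiseux series at infinity of these $F_k$ contain only powers $t^{i/n}$ with $i\in\Sigma+n\Z$, since the highest other power would occur on the left of some equation and not on the right. As $F_k$ begins with $t^{k/n}$, the zero-cycles annihilating all $F_k$, $k\in\Sigma$, form the span of the $\delta_l$, $l\notin\Sigma$. This span is therefore monodromy invariant. It is defined over $\Q$ because $\Sigma$ is stable under units. Hence $\Sigma$ is a union of sets $\Psi_d$ and contains some $n/d$.

(2) On $J_P$, the operator $A$ is multiplication by the remainder, modulo $P'$. It is scalar for a power. Otherwise put $\nu=\nu(P)$. In the numbering of $J_P$, the vector $A\phi_k$ involves $\phi_{k+\nu}$ whenever $k+\nu<d$. So the block has the indices $1,1+\nu,1+2\nu,\dots$ below $d$. The last of them, $k$, satisfies $k>\nu$ and $k+\nu\ge d$, whence $k>d/2>1$.

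(3) Now $V$ has the indices $n/d$ and $n-n/d$, so $S_{-1}V=V$. Also $A_{(d-2)/d}\in\s$ has rank one on $V$. By a theorem of Cartan \cite{GQS}, an irreducible semisimple subalgebra of $\End V$ containing an operator of rank one is $\mathfrak{sl}(V)$ or $\mathfrak{sp}(V)$.
\end{proof}

From now on a tilde marks objects attached to $g$.

\begin{lemma}\label{gcd}
Let $\gcd(n,m)\le2$. For any blocks $V,\tilde V$, the module $(V\otimes\tilde V)(\lambda)$ is irreducible. If two different pairs of blocks give isomorphic modules, then all four blocks are lines, and their indices differ by $n/2$ and $m/2$ respectively.
\end{lemma}
\begin{proof}
Write $D=D_f\oplus D_g$, and choose $a\equiv-1\pmod n$, $a\equiv1\pmod m$. Both $D$ and $S_aDS_a^{-1}=(1-D_f)\oplus D_g$ normalize $\s$. Hence $D_f\oplus0$ normalizes $\s$, and so each of its simple ideals. If a simple ideal acts nontrivially on $J_g$, it acts faithfully there, so its commutators with $D_f\oplus0$ vanish. It then acts diagonally, hence trivially, on $J_f$. Thus $\s$ is a direct sum of an algebra acting on $J_f$ and an algebra acting on $J_g$. So $V\otimes\tilde V$ is irreducible under $\s$, and the first assertion follows from Theorem \ref{galois}.

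The graph of an isomorphism between two such modules is a submodule of $J(\lambda)$. The isomorphism therefore commutes with $\s$ and equals $\rho(\lambda)\,\theta\otimes\tilde\theta$, where $\rho$ is rational and $\theta,\tilde\theta$ are $\s$-isomorphisms of blocks. These intertwine $A$ and $D$ up to additive scalars, so they shift all indices by integers $j$ and $\tilde j$, not both zero. Compatibility with $\nabla$ gives
\[
\rho'/\rho=c+(j/n+\tilde j/m)/\lambda .
\]
Hence $j/n+\tilde j/m\in\Z$, which forces $|j|=n/2$ and $|\tilde j|=m/2$. For every unit $a$, the $\s$-isomorphism $S_a\theta S_a^{-1}$ also shifts all indices by one integer, congruent to $n/2$. So the indices of $S_aV$ lie on one side of $n/2$, and $V$ is a line by Lemma \ref{blocks}. The same applies to $\tilde V$.
\end{proof}

\section{Vanishing of Abelian integrals with separated variables}
We write $\omega\sim\omega'$ if $\omega-\omega'$ is \emph{relatively exact}, that is, equal to $dG_1+G_2\,dH$ with polynomials $G_1,G_2$. For $R\in J$, choose $\omega_R$ with $d\omega_R=R\,dx\wedge dy$, and put $I_R=\int_\gamma\omega_R$. By Gavrilov's theorem on the Petrov module \cite{G}, for every $\omega$ there are unique $R_j\in J$ with
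\begin{equation}\label{petrov}
\omega\sim\sum_{j=0}^NH^j\omega_{R_j}.
\end{equation}
The algebraic counterpart of the Laplace transform of $I=\sum t^jI_{R_j}$ is
\[
\hat\omega=\sum_j(-\nabla)^j(\lambda^{-1}R_j)\in J(\lambda).
\]
For an invariant subspace $K\subset J$,
\begin{equation}\label{triang}
\hat\omega\in K(\lambda)\iff R_j\in K\ \text{ for all }j .
\end{equation}
Indeed, if $j$ is the largest index with $R_j\notin K$, the coefficient of $\lambda^{-j-1}$ in $\hat\omega$ is $(D+1)\cdots(D+j)R_j\ne0$ modulo $K$.

For $R=\phi\psi$ put $\varpi_R=Q_\phi\psi\,dy-\phi Q_\psi\,dx$, and extend linearly. Then
\begin{equation}\label{div}
(HR-AR)\,dx\wedge dy=dH\wedge\varpi_R,\qquad d\varpi_R=DR\,dx\wedge dy ,
\end{equation}
and the Gelfand--Leray formula gives
\begin{equation}\label{pf}
tI_R'=I_{AR}'+I_{DR}.
\end{equation}

\subsection{Arbitrary cycles}
Continue $\gamma(t)$ to large positive $t$. Take as coordinates $z_1,z_2$ the leading terms of $(f/t)^{1/n}$ and $(g/t)^{1/m}$. The curve $H=t$ then tends to the Fermat curve $z_1^n+z_2^m=1$, and the homology groups of the two curves are identified. The Fermat curve retracts onto the union of the images $e_{ij}$ of the real arc from $(1,0)$ to $(0,1)$ under multiplication by $(\zeta_n^i,\zeta_m^j)$. Write
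\[
\gamma=\sum n_{ij}e_{ij},\quad n_{ij}\in\Z,\qquad\gamma_{kl}=\sum n_{ij}\zeta_n^{ik}\zeta_m^{jl}.
\]
Each $I_R$ is a convergent Puiseux series at infinity, and Euler's beta integral gives
\begin{equation}\label{lead}
I_{\phi_k\psi_l}(t)=\gamma_{kl}\,\frac{\Gamma(k/n)\Gamma(l/m)}{nm\,\Gamma(\alpha_{kl}+1)}\,t^{\alpha_{kl}}+\text{lower powers}.
\end{equation}
Define a $\C(\lambda)$-linear map $\Lambda$ on $J(\lambda)$ by
\[
\Lambda(\phi_k\psi_l)=\begin{cases}\gamma_{kl}\,\Gamma(k/n)\Gamma(l/m)\,\lambda^{-\alpha_{kl}},&\alpha_{kl}\ne1,\\0,&\alpha_{kl}=1.\end{cases}
\]
Let $\mathcal A\subset\End J$ be the associative algebra generated by $1$ and the $A_\beta$.

\begin{theorem}\label{cycles}
For arbitrary $f,g$ and $\gamma$, the integral $I(t)$ is a polynomial if and only if $\Lambda(X\hat\omega)=0$ for all $X\in\mathcal A$.
\end{theorem}
\begin{proof}
Define a linear map on $J[\lambda]=\C[\lambda]\otimes J$ by $\LL(\lambda^jR)=I_R^{(j+1)}$. Differentiating \eqref{pf}, we get
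\begin{equation}\label{L}
\LL(\lambda\xi)=(\LL\xi)',\qquad\LL(-\lambda\nabla\xi)=(t\LL\xi)' .
\end{equation}
So the $\C(\lambda)$-span $\K$ of $\ker\LL$ is a submodule of $J(\lambda)$. A Puiseux series which satisfies a nonzero linear differential equation with constant coefficients is a polynomial. Hence $\xi\in J[\lambda]$ lies in $\K$ exactly when $\LL\xi$ is a polynomial. Induction using \eqref{L} gives $\LL(\lambda^{N+1}\hat\omega)=I^{(N+1)}$, so $I$ is a polynomial exactly when $\hat\omega\in\K$. It remains to show that $\K\cap J[\lambda]$ equals
\[
\mathcal N=\{\xi\in J[\lambda]:\ \Lambda(X\xi)=0\text{ for all }X\in\mathcal A\}.
\]

Give $\lambda^j\phi_k\psi_l$ the weight $\alpha_{kl}-j$. If $\xi\in J[\lambda]$ is homogeneous of weight $\beta$, then
\begin{equation}\label{euler}
-\lambda\nabla\xi=\beta\xi+\lambda A\xi .
\end{equation}
By \eqref{lead}, $\LL\xi$ contains no power above $t^{\beta-1}$. For $\beta\notin\Z$ the coefficient of this power is $\lambda^\beta\Lambda(\xi)/(nm\Gamma(\beta))$. For $\beta\in\Z$ we have $\Lambda(\xi)=0$, and this term is constant or absent.

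By Theorem \ref{galois}, $\K$ is stable under $\mathcal A$. By \eqref{euler}, $\K\cap J[\lambda]$ is then spanned by homogeneous elements, and $\Lambda$ vanishes on them by the preceding paragraph. Thus $\K\cap J[\lambda]\subset\mathcal N$.

Conversely, $\mathcal N$ is spanned by homogeneous elements and is stable under $\lambda$ and $A$. Suppose that for some $\xi\in\mathcal N$ of weight $\beta$ the series $\LL\xi$ has a nonpolynomial term $t^{\sigma-1}$. The difference $\beta-\sigma$ is a nonnegative multiple of $1/nm$; choose $\xi$ and $\sigma$ to make it minimal. It is positive because $\Lambda(\xi)=0$. By \eqref{L} and \eqref{euler},
\[
\LL(\lambda A\xi)=(t\LL\xi)'-\beta\LL\xi ,
\]
so $t^{\sigma-1}$ occurs in $\LL(\lambda A\xi)$. But all degrees occurring in $A$ are less than $1$, so the homogeneous components of $\lambda A\xi\in\mathcal N$ have weights less than $\beta$. This contradicts minimality.
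\end{proof}

\noindent{\it Remark.} A polynomial $I$ does not change if $\gamma$ is replaced by its average under the monodromy at infinity. By \eqref{lead} the invariant cycles form a space of dimension $\gcd(n,m)-1$, so they are combinations of loops around the punctures. The remaining condition for $I\equiv0$ is thus one linear relation among the residues of $\omega$.

\subsection{Abelian integrals along ovals}
Let $f,g$ be real, and let $\gamma(t)$ be a continuous family of ovals of $H=t$ over an interval of regular values. Denote the projections of $\gamma(t)$ to the axes by $[x_1(t),x_2(t)]$ and $[y_1(t),y_2(t)]$. In a decomposition $f=P\circ W$ the polynomial $W$ is determined by its degree up to an affine change, so we take all decompositions to be real.

\begin{lemma}\label{top}
We have $f(x_1)=f(x_2)=t-b$ and $g(y_1)=g(y_2)=t-\tilde b$ with constants $b,\tilde b$. Let $f=P\circ W$ and $g=\tilde P\circ\tilde W$. If $W(x_1)\ne W(x_2)$ and $\tilde W(y_1)\ne\tilde W(y_2)$, then $(W,\tilde W)$ maps $\gamma$ with degree $\pm1$ onto an oval of $P+\tilde P=t$. Otherwise the image loop is contractible in that curve.
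\end{lemma}
\begin{proof}
Changing signs, we may assume that the gradient of $H$ points outward along $\gamma$. Then $g'(y_1)<0<g'(y_2)$. So the minimum $b$ of $g$ on $[y_1,y_2]$ is attained only at interior critical points, and by continuity it does not depend on $t$. The maximum of $f$ on $[x_1,x_2]$ is $t-b$. If it were attained at an interior point, $\gamma$ would contain a critical point of $H$. Choose $y_0\in(y_1,y_2)$ with $g(y_0)=b$. The line $y=y_0$ meets $\gamma$ at least twice, at points where $f=t-b$. Hence it meets $\gamma$ exactly at $(x_1,y_0)$ and $(x_2,y_0)$. This proves the first assertion.

For the second, it suffices to treat the map $(W(x),y)$ and then exchange the variables. The preimages in $\gamma$ of $(W(x_2),y_0)$ are $(x_2,y_0)$ and, if $W(x_1)=W(x_2)$, also $(x_1,y_0)$. At these points $y$ is a local coordinate on both curves, and $\gamma$ passes through them in opposite vertical directions. So the degree is $\pm1$ in the first case and $0$ in the second.
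\end{proof}

By L\"uroth's theorem, the polynomials $W$ with $W(x_1(t))\equiv W(x_2(t))$ form a ring $\C[r]$ containing $f$. Define $\C[s]\ni g$ similarly.

\begin{theorem}\label{ovals}
Let $\gcd(n,m)\le2$. The integral of $\omega$ along the ovals $\gamma(t)$ vanishes identically if and only if
\begin{equation}\label{comp}
\omega\sim U_1(r(x),y)\,dy+U_2(x,s(y))\,dx
\end{equation}
for some polynomials $U_1,U_2$.
\end{theorem}
\begin{proof}
Sufficiency follows from Lemma \ref{top}.

The elements of $J_f$ with a primitive in $\C[r]$ form an invariant subspace $J_f^0$, spanned by the $\phi_k$ with $k$ divisible by $\deg r$. Define $J_g^0$ similarly, and call the blocks outside these subspaces \emph{active}. The maps $S_a$ permute the active blocks. Put
\[
K_0=J_f^0\otimes J_g+J_f\otimes J_g^0 .
\]
If all $R_j$ in \eqref{petrov} lie in $K_0$, then \eqref{comp} holds. In particular, the module $\K$ from the proof of Theorem \ref{cycles} contains $K_0(\lambda)$.

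Let $\C\phi_k$ be an active block. By Lemma \ref{blocks}, it is taken by some $S_a$ to the principal block of a power $P$, whose degree is the order of $k$ in $\Z/n$. This degree is even, since $P$ takes the same value at the distinct real points $W(x_1),W(x_2)$. Two elements of even order can differ by $n/2$ only if $4\mid n$. As $4$ does not divide both $n$ and $m$, Lemma \ref{gcd} shows that the modules $(V\otimes\tilde V)(\lambda)$ with $V,\tilde V$ active are irreducible and pairwise nonisomorphic. So $\K$ is the sum of $K_0(\lambda)$ and some of them.

By Theorem \ref{cycles}, $V\otimes\tilde V\subset\K$ if and only if $\gamma_{kl}=0$ for all indices $k$ of $V$ and $l$ of $\tilde V$ with $\alpha_{kl}\ne1$. Since $\gamma_{ak,al}$ is Galois conjugate to $\gamma_{kl}$, this condition is preserved by $S_a$. Suppose it holds. Since $\gcd(n,m)\le2$, a single $a$ makes both $S_aV$ and $S_a\tilde V$ principal, for decompositions $f=P\circ W$ and $g=\tilde P\circ\tilde W$ with left factors of degrees $d,\tilde d\geq2$. Then
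\[
I_{W'\tilde W'}=\int_\gamma W\,d\tilde W
\]
is a polynomial, of degree at most $1/d+1/\tilde d$ by \eqref{lead}. The blocks are active, so by Lemma \ref{top} this integral is, up to sign, the area inside an oval of $P+\tilde P=t$. The area is not constant. Hence $d=\tilde d=2$, and $V\otimes\tilde V$ is spanned by $R_*=\phi_{n/2}\psi_{m/2}$, with $I_{R_*}\not\equiv0$.

Thus $\K$ is either $K_0(\lambda)$ or $(K_0\oplus\C R_*)(\lambda)$. If $I\equiv0$, then $\hat\omega\in\K$, and by \eqref{triang} each $R_j$ is congruent to some $c_jR_*$ modulo $K_0$, with $c_j=0$ in the first case. In the second case $I=I_{R_*}\sum c_jt^j$, so again all $c_j$ vanish.
\end{proof}

\section{The tangential center problem}
In this section $f,g$ are complex and the origin is a Morse point, with $f=u^2$ and $g=v^2$ in local coordinates $x=x(u)$, $y=y(v)$. The cycle $\gamma(t)$ is the circle $u^2+v^2=t$.

\subsection{A criterion for arbitrary $f$ and $g$}
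Let $K$ be the largest invariant subspace of $J$ whose elements vanish at the origin. Thus $R\in K$ means that $(XR)(0,0)=0$ for every word $X$ in $A$ and $D$. Words of length less than $\dim J$ suffice.

\begin{theorem}\label{morse}
The integral $I(t)$ vanishes identically if and only if all $R_j$ in \eqref{petrov} belong to $K$.
\end{theorem}
\begin{proof}
Let $h=\sqrt{\pi/\lambda}\,(\epsilon+O(1/\lambda))$ and $\tilde h$ be the solutions \eqref{inf} at the origin. The functionals $\epsilon,\tilde\epsilon$ are proportional to evaluation at $0$. The series $(h\otimes\tilde h)(R)$ is the formal Gaussian integral $\iint e^{-\lambda H}R\,dx\,dy$, that is, the termwise Laplace transform of $I_R'$. Since $I_R(0)=0$, the transform of $I$ is $(h\otimes\tilde h)(\hat\omega)$. By \eqref{triang}, we must show that the submodule $\mathcal M=\ker(h\otimes\tilde h)$ equals $K(\lambda)$.

The exponents in \eqref{inf} lie in $(0,1)$. Hence a formal solution on $J$ of the form $\lambda^{-1}(c_0+c_1/\lambda+\cdots)$ is determined by $c_0$. So is a formal solution on $J_f$ of the form $\lambda^{-1/2}(c_0+c_1/\lambda+\cdots)$. By complete reducibility this \emph{uniqueness property} holds on invariant subspaces too. It gives $K(\lambda)\subset\mathcal M$.

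The leading coefficients at $\lambda=\infty$ of the elements of $\mathcal M$ span a subspace $K'\subset J$ whose dimension is the rank of $\mathcal M$, and $\epsilon\otimes\tilde\epsilon$ vanishes on $K'$. By Theorem \ref{galois}, $\mathcal M$ is stable under $A$, hence also under $\lambda(\nabla+A)=\lambda\,d/d\lambda-D$. So $K'$ is invariant and $K'\subset K$. Therefore $\mathcal M=K(\lambda)$.
\end{proof}

\subsection{Description of the tangential centers}
By L\"uroth's theorem, the polynomials in $x$ which are even in $u$ form a ring $\C[r]$, and those in $y$ which are even in $v$ form a ring $\C[s]$. Call polynomials $p(x),q(y)$ \emph{matched} if their zero-dimensional Abelian integrals over the vanishing zero-cycles coincide:
\begin{equation}\label{match}
p(x(u))-p(x(-u))\equiv q(y(u))-q(y(-u)).
\end{equation}
Equivalently, $h(p')=\tilde h(q')$. Consider three types of forms.
\begin{enumerate}
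\item[(I)] The forms satisfying \eqref{comp} with these $r,s$.
\item[(II)] The forms $p_1\,dq_2-p_2\,dq_1$, where $(p_1,q_1)$ and $(p_2,q_2)$ are matched pairs.
\item[(III)] The forms $(H-c)\sum\kappa_i\,dH_i/H_i$, where $H-c=\prod H_i$ is the factorization into irreducibles. If $c=0$, the two branches at the origin must carry the same $\kappa_i$.
\end{enumerate}
All of them have $I\equiv0$. For type (I) this follows by parity. For type (II) the Laplace transform of $I'$ is $h(p_1')\tilde h(q_2')-h(p_2')\tilde h(q_1')=0$. For type (III) it follows by computing residues.

Call a polynomial \emph{regular} if each of its left factors $P$ is a power or has $\nu(P)=\deg P-2$. For $P=z^d+az^{d-2}+\cdots$ with $d\geq3$, the last condition means $a\ne0$. A real polynomial with only real critical points is regular. Indeed, the critical points of a real left factor $P$ are images under $W$ of critical points of $f$, so they are real. If $a=0$, the sum of their squares is zero, and $P$ is a power.

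\begin{theorem}\label{list}
\begin{enumerate}
\item If $\gcd(n,m)\le2$, then $I\equiv0$ if and only if $\omega$ is of type {\rm(I)}.
\item If $f$ and $g$ are regular, of any degrees, then $I\equiv0$ if and only if $\omega$ is a linear combination, with coefficients in $\C[H]$, of forms of types {\rm(I)}, {\rm(II)} and {\rm(III)}.
\end{enumerate}
\end{theorem}
\begin{proof}
By Theorem \ref{morse} it suffices to treat $\omega_R$ with $R\in K$. Now call a block \emph{active} if $\epsilon$, respectively $\tilde\epsilon$, is nonzero on it. On any other block of $J_f$ the solution $h$ vanishes by the uniqueness property, so the primitives of its elements lie in $\C[r]$. Products involving an inactive block thus lie in $K$ and give forms of type (I). It remains to study the intersection $K_1$ of $K$ with the sum of the products $V\otimes\tilde V$ of active blocks. No such product is contained in $K_1$.

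If $\C\phi_k$ is an active block, then $h(\phi_k)$ is a nonzero multiple of some $e^{-c\lambda}\lambda^{-k/n}$ and begins with $\lambda^{-1/2}$. So $k=n/2$. In case (1), Lemma \ref{gcd} now shows that the products of active blocks are irreducible and pairwise nonisomorphic. Hence $K_1=0$.

In case (2), Lemma \ref{blocks} shows that on a block $V$ of dimension at least two exactly one simple ideal of $\s$ acts nontrivially, as $\mathfrak{sl}(V)$ or $\mathfrak{sp}(V)$. We call this ideal the \emph{label} of $V$, and give lines the label $0$. On every active block the spectrum of $D-\frac12$ is symmetric about $0$, so $D-\frac12$ acts there as the $\s$-component of $D$. Active blocks with the same label are isomorphic or dual as $\s$-modules, so $D$ has the same spectrum on them. Consequently, for each label $i$ there is at most one active block $V_i$ of $J_f$ and at most one active block $\tilde V_i$ of $J_g$.

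Call an $\s$-isomorphism $\theta:V_i\to\tilde V_i$ a \emph{matching} if $\tilde\epsilon\theta=\epsilon$. It commutes with $D$. It commutes with $A$ up to an additive scalar, and this scalar is zero because $\epsilon A=0$ and $\tilde\epsilon A=0$. The uniqueness property gives $\tilde h\theta=h$, so primitives of $\phi$ and $\theta\phi$ are matched. Therefore, if $\theta_i,\theta_j$ are matchings, possibly with $i=j$, the elements
\begin{equation}\label{skew}
\phi\otimes\theta_j\chi-\chi\otimes\theta_i\phi,\qquad\phi\in V_i,\ \chi\in V_j,
\end{equation}
give forms of type (II).

The space $K_1$ is the sum of its $\s$-isotypic components, which we now examine.

\emph{Different labels.} For $i\ne j$ the module $V_i\otimes\tilde V_j$ is irreducible and nontrivial. The only other constituent which can be isomorphic to it is $V_j\otimes\tilde V_i$. This is clear if both labels are nonzero. If $j=0$, say, note also that neither $V_i$ nor $\tilde V_i$ occurs in $V_i\otimes\tilde V_i$, as the action of the center of $SL$ or $Sp$ shows. So this component of $K_1$ is zero or the graph of an isomorphism. A graph is spanned by elements \eqref{skew} with some $\s$-isomorphisms $\theta_i,\theta_j$. Since $\epsilon\otimes\tilde\epsilon$ vanishes on them, $\tilde\epsilon\theta_i=c\epsilon$ and $\tilde\epsilon\theta_j=c\epsilon$ with the same $c\ne0$. Dividing by $c$ gives matchings.

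\emph{Equal labels.} If $i\ne0$ and $\tilde V_i\cong V_i=V$, the nontrivial constituents of $V\otimes V$ are $S^2V$ and, when $\dim V>2$, either $\bigwedge^2V$ (for $\mathfrak{sl}$) or its primitive part (for $\mathfrak{sp}$). If $\tilde V_i\cong V^*\not\cong V$, the only one is the space of traceless tensors. Each occurs once among the products of active blocks. The bilinear form $\epsilon\otimes\tilde\epsilon$ has rank one, so it vanishes neither on $S^2V$ nor on the traceless tensors. Its skew part has rank at most two, so it can vanish on the exterior constituent only if it is symmetric. In that case a multiple of the isomorphism $V_i\cong\tilde V_i$ is a matching, and the constituent lies in the span of the elements \eqref{skew}.

\emph{The trivial component.} On the $\s$-invariants in $K_1$ we have $D=1$, and $A$ is diagonalizable. Let $DR=R$ and $AR=cR$. By \eqref{div} we may take $\omega_R=\varpi_R$, and the form $\varpi_R/(H-c)$ is closed. Its poles are simple, because $H$ has isolated critical points. Hence it equals $\sum\kappa_i\,dH_i/H_i+dG$ with a polynomial $G$. The form $(H-c)\,dG$ is relatively exact. If $c=0$, the equality $I_R\equiv0$ gives the required condition on the $\kappa_i$. So $\omega_R$ is a sum of forms of types (I) and (III).
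\end{proof}

\subsection{Corollaries and an example}\label{ex}
The first corollary confirms, at Morse points, the prediction made in \cite{LV}.

\begin{corollary}
If $\gcd(n,m)\le2$, the monodromy orbit of $\gamma$ spans the intersection of the kernels of the maps induced on $H_1(\{H=t\},\Q)$ by $(r(x),y)$ and $(x,s(y))$. In particular, it spans the whole homology if $f$ and $g$ are indecomposable.
\end{corollary}
\begin{proof}
The annihilator of the orbit is a monodromy invariant subbundle of the cohomology bundle. Since periods have moderate growth, it is defined over $\C(t)$, so it is spanned by polynomial forms with $I\equiv0$. Apply Theorem \ref{list}(1).
\end{proof}

\begin{corollary}\label{irr}
If $f(x)-g(y)$ and all $H-c$ are irreducible, the forms of types {\rm(II)} and {\rm(III)} are of type {\rm(I)}. If in addition $f,g$ are regular, then $I\equiv0$ is equivalent to \eqref{comp}.
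\end{corollary}
\begin{proof}
The forms of type (III) are then exact. Irreducibility of $f(x)-g(y)$ means that the monodromy representations on the reduced zero-cycles of $f$ and of $g$ have no common constituent. The branches of the function \eqref{match} of $t=u^2$ span a subquotient of both, so this function is zero. Hence matched polynomials lie in $\C[r]$ and $\C[s]$.
\end{proof}

\noindent{\it Example.} The hypotheses of Theorems \ref{ovals} and \ref{list} cannot be omitted. Take
\[
f=x^3-3x+2,\qquad g=2(y^6-3y^2+2),
\]
and the ovals around the nondegenerate minimum $(1,1)$. Here $\gcd(n,m)=3$, and $g$ is not regular since $\nu(g)=2$. With $z_1=x+2y^2$ and $z_2=y(x+y^2)$ we have
\[
H=z_1^3-3z_1-6z_2^2+6 .
\]
The minimum is mapped to the regular point $(3,2)$ of the right-hand side, so small ovals are mapped to contractible loops. Thus $I\equiv0$ for $\omega=z_1\,dz_2$. Since $d\omega=(x-y^2)\,dx\wedge dy$ and $x-y^2\in J$, the form $\omega$ is not relatively exact.

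On the other hand, all forms of types (I)--(III) are relatively exact here. The only proper right factor of $g$ is $y^2$, which is not critical at $1$. So we may take $r=f$ and $s=g$, which settles type (I). If some $f(x)\pm g(y)-c$ were reducible, it would have a root $x=ay^2+a_1y+a_0$. Comparing coefficients gives $a_1=a_0=0$ and $a^3=a=\mp2$, which is impossible. Corollary \ref{irr} now settles types (II) and (III).

\begin{thebibliography}{99}
\bibitem{ABCR} M. J. \'Alvarez, J. L. Bravo, L. A. Calder\'on, S. Rebollo-Perdomo, \emph{Tangential center problem for planar Hamiltonian differential equations}, arXiv:2610.40311.
\bibitem{An} Y. Andr\'e, \emph{Mumford--Tate groups of mixed Hodge structures and the theorem of the fixed part}, Compositio Math. 82 (1992).
\bibitem{CM} C. Christopher, P. Marde\v si\'c, \emph{The monodromy problem and the tangential center problem}, Funct. Anal. Appl. 44 (2010); arXiv:0803.2110.
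\bibitem{G} L. Gavrilov, \emph{Petrov modules and zeros of Abelian integrals}, Bull. Sci. Math. 122 (1998).
\bibitem{GP} L. Gavrilov, F. Pakovich, \emph{Moments on Riemann surfaces and hyperelliptic Abelian integrals}, Comment. Math. Helv. 89 (2014), 125--155; arXiv:1107.3029.
\bibitem{GQS} V. Guillemin, D. Quillen, S. Sternberg, \emph{The classification of the irreducible complex algebras of infinite type}, J. Analyse Math. 18 (1967).
\bibitem{Il} Yu. Ilyashenko, \emph{The origin of limit cycles under perturbation of the equation $dw/dz=-R_z/R_w$, where $R(z,w)$ is a polynomial}, Mat. Sb. 78 (1969).
\bibitem{K1} N. Katz, \emph{A conjecture in the arithmetic theory of differential equations}, Bull. Soc. Math. France 110 (1982).
\bibitem{K2} N. Katz, \emph{Exponential sums and differential equations}, Ann. of Math. Studies 124, Princeton, 1990.
\bibitem{KS} E. Kowalski, K. Soundararajan, \emph{Exponential sums, twisted multiplicativity and moments}, arXiv:2107.06527.
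\bibitem{L} D. L\'opez Garcia, \emph{The monodromy problem for hyperelliptic curves}, arXiv:2010.03086.
\bibitem{LV} D. L\'opez Garcia, F. Valencia, \emph{On the monodromy action for $f(x,y)=g(x)+h(y)$}, arXiv:2311.05563.
\bibitem{NY} D. Novikov, S. Yakovenko, \emph{Redundant Picard--Fuchs system for Abelian integrals}, J. Differential Equations 177 (2001).
\bibitem{PM} F. Pakovich, M. Muzychuk, \emph{Solution of the polynomial moment problem}, Proc. London Math. Soc. 99 (2009).
\bibitem{Ph} F. Pham, \emph{La descente des cols par les onglets de Lefschetz, avec vues sur Gauss--Manin}, Ast\'erisque 130 (1985).
\bibitem{PS} M. van der Put, M. Singer, \emph{Galois theory of linear differential equations}, Springer, 2003.
\bibitem{S} C. Sabbah, \emph{Hypergeometric periods for a tame polynomial}, arXiv:math/9805077.
\end{thebibliography}
\end{document}
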